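# The AdS/QCD dictionary to all orders in the strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** This note determines the chiral symmetry breaking function $v(z)$ of the Hard Wall model to all orders in $\alpha_s$. We prove a complete short-distance expansion for two-point functions whose bulk couplings run logarithmically. Inverting it shows that the perturbative vector and scalar correlators of QCD fix the $5d$ gauge coupling, the $5d$ scalar mass and the field/operator prescription, uniquely at every order. The dictionary is given explicitly through five loops. It contains the running quark mass and condensate, and it has the correct large-$N$ behaviour. We then bound the pion form factor for arbitrary $v(z)$. For any hard or soft wall with a non-decreasing dilaton, the measured $f_\pi$ and $m_\rho$ imply a charge radius of at most $0.586$ fm, and this bound is sharp.

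PACS numbers: 11.10.Hi, 11.15.Pg, 11.25.Tq, 11.30.Rd

## 1 Introduction

At large $N$, QCD becomes a theory of infinitely many weakly coupled mesons [1]. The AdS/CFT correspondence [2] suggests describing them by a few classical fields in five dimensions. In the Hard Wall model [3] these are the gauge fields of the chiral group and a scalar $X$ dual to $\bar q_Rq_L$. The background value $v(z)/2$ of $X$ carries the quark mass $m$ and the condensate $\sigma=-\langle\bar qq\rangle$.

The relation between $v(z)$ and these two parameters must be found by matching to QCD. Jugeau [4] used the free-quark scalar correlator, as computed holographically in [5], to obtain
$$v(z)=z\Big(m+\frac{16\pi^2}{N}\,\sigma z^2\Big),\tag{1}$$
and checked the large-$N$ counting on the pion form factors. Lowest-order matchings were also performed by Da Rold and Pomarol [6] and by Cherman, Cohen and Werbos [7]. The three normalizations differ.

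A more serious difficulty was pointed out in [7]. In QCD, $m(\mu)\to0$ and $\sigma(\mu)\to\infty$ at the scales where the matching is done, whereas (1) contains constants. The authors suggested a $z$-dependent $5d$ mass and left open whether it could give a consistent treatment. Logarithmic running has been built into several models, through the geometry [8], a tachyon potential [9], a running bulk mass [10] or other modified backgrounds [11]. These reproduce renormalization group functions, usually at one or two loops, once $z$ has been identified with a scale. To our knowledge, none derives the bulk couplings from the radiative corrections to the current correlators. On the mathematical side, leading high-energy asymptotics are known for general equations of the relevant type [12], but we need the full expansion.

We derive that expansion and use it to answer the question of [7] for the perturbative two-point functions. Equation (1) is replaced by
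$$v(z)=z\Big[m(\mu_z)\,C+\frac{2\pi^2}{N}\,\sigma(\mu_z)\,z^2\,\tilde C\Big],\qquad \mu_z=\frac{2e^{-\gamma_E}}{z},\tag{2}$$
where $C$ and $\tilde C$ are uniquely determined series in $\alpha_s(\mu_z)$. The lowest order agrees with [6] and corrects [4,7].

Short distances leave the infrared (IR) region free. It has been suggested that a smoother wall [13] or a different $v(z)$ [14] might cure the small pion radius of the model, and particular choices were tried in [14]. We bound the effect of all such choices at once. Bounds on the radius under different, bootstrap assumptions are given in [15].

Section 2 describes the model. Section 3 contains the short-distance expansion, the dictionary and the pion form factor, in that order.

## 2 The Hard Wall model with running couplings

We set the AdS radius to one, so that $ds^2=z^{-2}(\eta_{\mu\nu}dx^\mu dx^\nu-dz^2)$ with $0<z\le z_m$. The action is that of [4], with $z$-dependent couplings:
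$$S=\frac1k\int d^5x\sqrt g\;\mathrm{Tr}\Big\{|DX|^2-m_5^2(z)|X|^2-\frac{G_L^2+G_R^2}{4g_5^2(z)}\Big\}.\tag{3}$$
Here $X=(v/2+S^at^a)e^{2i\pi^at^a}$ and $\mathrm{Tr}\,t^at^b=\delta^{ab}/2$. The constant $k$ can be changed by rescaling $X$ and $g_5$. We choose $k=2\pi^2/N$.

At quadratic order, the vector and axial fields have kinetic terms $-\frac14wF^2$. The axial field also has the term $\frac12u(\partial\pi-A)^2$. The two weights are
$$w=\frac1{kg_5^2z}\equiv\frac{N}{12\pi^2}\frac{W_V(z)}z,\qquad u=\frac{v^2}{kz^3}.\tag{4}$$
A dilaton or another warp factor only multiplies $w$ and $u$ by functions of $z$. Our results, stated in terms of the weights, therefore cover such backgrounds too, including the Soft Wall model [16].

The background satisfies
$$z^5\partial_z(z^{-3}\partial_zv)=m_5^2v.\tag{5}$$
The field/operator prescription selects a positive solution $v_1$ of (5). It requires $X\to\frac12v_1(z)\mathcal M(x)$ at the boundary, where $\mathcal M$ is the quark mass matrix at a reference scale $\mu_0$. With $m_0=m(\mu_0)$ we define
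$$m_0v_1=z\sqrt{W_S},\qquad u_1=\frac{v_1^2}{kz^3}=\frac{N}{2\pi^2m_0^2}\frac{W_S}{z}.\tag{6}$$
Finding the dictionary means finding $W_V$ and $W_S$. In the chiral limit, $m_0$ is only a normalization of $W_S$.

Both channels reduce to one problem. For a weight $W>0$, let $V(Q,z)$ solve
$$\partial_z\Big(\frac Wz\partial_zV\Big)=Q^2\frac WzV,\qquad V(Q,0)=1,\tag{7}$$
with the IR condition of the model. Put $t=\ln z$, with $z$ in a fixed unit, and define
$$\chi=-\frac{W\partial_zV}{Q^2z},\qquad P(t)=\int^tW\,dt',$$
$$\Pi[W]=\lim_{t\to-\infty}(\chi+P),\qquad \mathcal D[W]=-2Q^2\frac{d\Pi}{dQ^2}.\tag{8}$$
The subtraction $P$ is a contact term. For $W=1$ and no wall, $\chi=K_0(Qz)$ and $\mathcal D=1$.

The vector correlator is $\Pi_V=\frac N{12\pi^2}\Pi[W_V]$, as in [3].

For the scalar correlator, write $\mathcal M=m_0+J^at^a$ and $S^a=\frac12v_1J^aV$. By (5), $V$ obeys (7) with $W=W_S$. The Euclidean action is $\frac18J^aJ^a\int u_1[(\partial_zV)^2+Q^2V^2]\,dz$ plus boundary terms. The term at the ultraviolet (UV) cutoff is a local multiple of $\mathrm{Tr}\,X^\dagger X$ and is removed by a counterterm. The correlator of $\bar qt^aq$ is thus $\delta^{ab}\Pi_S$, with
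$$m_0^2\,\Pi_S=-\frac N{8\pi^2}Q^2\,\Pi[W_S].\tag{9}$$

In massless perturbative QCD, with $a=\alpha_s/\pi$ in the $\overline{\rm MS}$ scheme,
$$-Q^2\frac{d\Pi_V}{dQ^2}=\frac N{24\pi^2}D_V,\qquad Q^2\frac{d}{dQ^2}\frac{m_0^2\Pi_S}{Q^2}=\frac N{16\pi^2}m^2(Q)D_S .$$
The series $D_V=1+\sum e_ja^j(Q)$ and $D_S=1+\sum d_ja^j(Q)$ are known through $a^4$ [17,18]. The matching conditions are therefore
$$\mathcal D[W_V]=D_V,\qquad \mathcal D[W_S]=m^2(Q)\,D_S.\tag{10}$$

## 3 The dictionary to all orders

### 3.1 The short-distance expansion

Let $\varphi=\ln W$ and $\varphi_j=\partial_t^j\varphi$. We make two assumptions.

**(H1)** The running is logarithmic: $\varphi_j=O(|t|^{-j})$ as $t\to-\infty$, for every $j\ge1$.

**(H2)** For large $Q$, $V$ is positive and non-increasing on a fixed interval $0<z\le z_1$. Apart from a possible term $c/Q^2$, $\Pi$ has a once-subtracted spectral representation with a positive measure.

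The second assumption holds for the usual Neumann and Dirichlet walls and for soft walls. Nothing else about the IR will be used.

Let $t_Q=\ln(2e^{-\gamma_E}/Q)$, $\ell=|t_Q|$ and $s=t-t_Q$. Then $x\equiv Qz=2e^{s-\gamma_E}$. A dot denotes $\partial_t$. Equation (7) is equivalent to
$$\dot\chi=-WV,\qquad \dot V=-x^2\chi/W.\tag{11}$$
Hence $\psi=W^{-1/2}\chi$ satisfies
$$\ddot\psi=(x^2+U)\psi,\qquad U=\tfrac14\varphi_1^2-\tfrac12\varphi_2.\tag{12}$$
We assign degree $i+2$ to $U_i=\partial_t^iU(t_Q)$, which is $O(\ell^{-i-2})$.

The idea is to write the correlator as $\Pi=P(t_*)$ and to locate the point $t_*$. Fix an order $n$ and put $T=(n+1)\ln\ell$. Since $\Pi$ is proportional to the normalization of $W$, we may take $W(t_Q)=1$. Below, $c$ denotes exponents independent of $Q$.

*The exact solution.* By (H1), $W=1+o(1)$ for $|s|\le T$, and $W^{\pm1}=O((1+|s|)^c)$ for $s\le0$. By (H2), $0<V\le1$, and $\chi$ is non-negative and decreasing.

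Integrating the second equation (11) over $-1\le s\le0$ shows that $\chi=O(1)$ at $s=0$. The first equation then gives $\chi,\dot\chi=O((1+|s|)^c)$ for all $s\le T$. Integrating both from $-\infty$, we find for $s\le0$
$$1-V=O\big((1+|s|)^ce^{2s}\big),$$
$$\chi-(\Pi-P)=\int_{-\infty}^sW(1-V)\,ds'=O\big((1+|s|)^ce^{2s}\big).\tag{13}$$

In particular, $\Pi-P(t_Q)=O(1)$. There is thus a unique $t_*=t_Q+s_*$ with $\Pi=P(t_*)$, and $s_*=O(1)$.

The function $\bar\psi=W^{-1/2}(\Pi-P)$ solves $\partial_t^2\bar\psi=U\bar\psi$. It vanishes at $s_*$ with slope $-1+o(1)$. By (13), $\psi-\bar\psi$ and its derivative are $O(T^ce^{-2T})$ at $s=-T$.

*An approximate solution.* Write $K(s)=K_0(x)$ and $I(s)=I_0(x)$, so that $K\dot I-\dot KI=1$. As $s\to-\infty$, $K=-s+O(|s|e^{2s})$ and $I=1+O(e^{2s})$. Set $\omega_0=K$, $\omega_1=0$ and
$$\omega_j(s)=\int_s^\infty\big[K(s)I(s')-I(s)K(s')\big]\sum_{i=0}^{j-2}\frac{U_is'^i}{i!}\,\omega_{j-2-i}(s')\,ds'.\tag{14}$$
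The integrals converge because $IK\sim1/(2x)$ at large $s$. Induction on $j$ gives three properties.

- $\omega_j$ is a polynomial of degree $j$ in the $U_i$, whose coefficients are universal functions of $s$.
- As $s\to+\infty$, $\omega_j=O(K)$ and $\dot\omega_j=O(xK)$.
- As $s\to-\infty$, $\omega_j=p_j(s)+O(|s|^ce^{2s})$ with $p_j$ a polynomial in $s$, and likewise for the derivative.

The last property follows by integrating twice the equation $\ddot\omega_j=x^2\omega_j+\sum_iU_is^i\omega_{j-2-i}/i!$. The $p_j$ obey the same equation without the $x^2$ term, and $p_0=-s$.

Let $\omega=\sum_{j\le n}\omega_j$ and $p=\sum_{j\le n}p_j$. Taylor's theorem for $U$ gives, on $|s|\le T$,
$$\ddot\omega-(x^2+U)\omega=O(T^c\ell^{-n-1}),\qquad \ddot p-Up=O(T^c\ell^{-n-1}).\tag{15}$$

*Comparison.* At $s=T$ we have $x\propto\ell^{n+1}$, so the Wronskian $\psi\dot\omega-\dot\psi\omega$ is smaller than any power of $1/\ell$. By (12) and (15), it is $O(T^c\ell^{-n-1})$ at $s=-T$. There we may replace $(\psi,\omega)$ by $(\bar\psi,p)$ with no larger error.

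The second equation (15) carries the Wronskian of $\bar\psi$ and $p$ from $-T$ to $s_*$. Since $\bar\psi$ vanishes there, we obtain $p(s_*)=O(T^c\ell^{-n-1})$.

For bounded $s$, $\dot p=-1+O(\ell^{-2})$. So $s_*$ equals the zero of $p$ near the origin, up to the same error. That zero can be expanded by degree, and raising $n$ by one removes the factor $T^c$. We have shown that, for every $n$,
$$\Pi=P(t_Q+s_*),\qquad s_*=\sum_{j=2}^n\delta_j+O(\ell^{-n-1}),\tag{16}$$
where $\delta_j$ is a universal polynomial of degree $j$ in the $U_i$.

*The coefficients.* Through degree four, the only monomials are $U_0$, $U_1$, $U_2$ and $U_0^2$. The part of $s_*$ linear in $U$ equals the linear part of $p(0)$. By (14), this is
$$-\sum_i\frac{U_i}{i!}\int_{-\infty}^\infty\big[K^2-s^2\theta(-s)\big]s^i\,ds .$$
The integral $\int_0^\infty x^{2\nu-1}K_0^2\,dx=2^{2\nu-3}\Gamma(\nu)^4/\Gamma(2\nu)$ gives all these moments:
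$$\int\big[K^2-s^2\theta(-s)\big]e^{2\nu s}ds=\frac1{4\nu^3}\Big[\frac{e^{2\gamma_E\nu}\Gamma(1+\nu)^4}{\Gamma(1+2\nu)}-1\Big]=\frac{\zeta_3}3-\frac{3\zeta_4}4\nu+\frac{7\zeta_5}5\nu^2+\dots$$

For constant $U=\epsilon^2$, the series (14) is the expansion of $K_\epsilon(x)$. Its small-$x$ form vanishes at $(x/2)^{2\epsilon}=\Gamma(1+\epsilon)/\Gamma(1-\epsilon)$, that is, at $s=-\zeta_3\epsilon^2/3-\zeta_5\epsilon^4/5-\dots$ Hence
$$\delta_2=-\frac{\zeta_3}3U_0,\qquad\delta_3=\frac{3\zeta_4}8U_1,\qquad\delta_4=-\zeta_5\Big(\frac7{20}U_2+\frac15U_0^2\Big).\tag{17}$$

*Differentiation.* We have $\mathcal D=d\Pi/dt_Q$, and (16) may be differentiated for the following reason. The term $c/Q^2$ in (H2) is negligible. The rest of $\mathcal D$ is a positive superposition of functions $Q^2/(Q^2+M^2)^2$, so $|d\ln\mathcal D/dt_Q|\le2$. A difference quotient of $\Pi$ with step $\ell^{-n}$ therefore gives $\mathcal D$ with relative error $O(\ell^{-n})$. We evaluate this quotient using (16) at order $2n$.

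With $\delta=\sum\delta_j$, the result is $\mathcal D\simeq\partial_tP(t+\delta)$ at $t=t_Q$, where $\simeq$ means equality to all orders in $1/\ell$. Taking the logarithm,
$$\boxed{\;\ln\mathcal D\simeq\varphi+\mathcal F[\varphi]\quad\text{at } z=2e^{-\gamma_E}/Q\;}\tag{18}$$
Here $\mathcal F$ is a universal series in the $\varphi_j$, and each of its monomials contains at least three derivatives. Since $\mathcal F=\dot\delta+\varphi_1\delta+O(\ell^{-6})$, equation (17) gives
$$\mathcal F=\frac{\zeta_3}{12}\big(2\varphi_3-\varphi_1^3\big)-\frac{3\zeta_4}{16}\big(\varphi_4-\varphi_1^2\varphi_2-\varphi_2^2\big)+O(\ell^{-5}).\tag{19}$$

As a check, take $W=t^{-2}$. Then $U=0$ and $\psi\propto K_0(Qz)$, which gives $\mathcal D\simeq t_Q^{-2}$ directly. Both brackets in (19) do vanish for this weight.

### 3.2 The chiral symmetry breaking function

From now on $a=a(\mu_z)$, with $\mu_z$ as in (2). At the point appearing in (18), $\mu_z=Q$. The renormalization group equations read
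$$\dot a=2(\beta_0a^2+\beta_1a^3+\dots),\qquad \partial_t\ln m^2=4(\gamma_0a+\gamma_1a^2+\dots).\tag{20}$$
We take their right-hand sides to be any smooth functions with the $\overline{\rm MS}$ Taylor series, with $\beta_0>0$. Then $a\sim1/(2\beta_0|t|)$.

*Existence.* Insert $\varphi=\ln m^2+\sum_jc_ja^j$ in (10) and (18), omitting $\ln m^2$ in the vector channel. Each derivative raises the order in $a$ by one. The $a^j$ term of $\mathcal F$ thus involves only the $c_i$ with $i\le j-3$, and the equations determine the $c_j$ recursively.

By Borel's lemma, some smooth function of $a$ has the Taylor series $\sum c_ja^j$. The resulting weight satisfies (H1). We continue it as a smooth positive function up to $z_m$, and (4)–(6) then define $g_5(z)$, $v_1(z)$ and $m_5^2(z)$. This single model satisfies (10) to all orders.

*Uniqueness.* Suppose that two weights obeying (H1) and (H2) both satisfy (10) to all orders. Let $E$ be the difference of their logarithms. By (18), $E=O(\ell^{-3})$.

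Assume $E=O(\ell^{-n})$. On intervals of length comparable to $\ell$, the Landau–Kolmogorov inequality interpolates between this bound and (H1) at high order. It gives $\partial_t^jE=O(\ell^{-n-j+1})$ for each $j$. Every monomial of $\mathcal F$ has at least three derivatives, so (18) improves the bound to $E=O(\ell^{-n-2})$. By induction, the two weights agree to all orders.

*The solution through five loops.* With $L$ the logarithm of the right-hand side of (10), we have $\varphi=L-\mathcal F[L]+O(a^5)$.

In the vector channel, $L_3=48\beta_0^3e_1a^4+\dots$, and the other monomials of (19) are of higher order. In the scalar channel, put $g=4\gamma_1+2\beta_0d_1$. To the order needed,
$$L_1=4\gamma_0a+ga^2,\qquad L_2=8\beta_0\gamma_0a^2,\qquad L_4=192\beta_0^3\gamma_0a^4,$$
$$L_3=32\beta_0^2\gamma_0a^3+(80\beta_0\beta_1\gamma_0+24\beta_0^2g)a^4.$$
Substitution in (19) gives
$$\boxed{\begin{aligned}W_V&=D_V\,\big[1-8\zeta_3\beta_0^3e_1a^4+O(a^5)\big],\\ W_S&=m^2(\mu_z)\,D_S\,\big[1-b_3a^3-b_4a^4+O(a^5)\big],\end{aligned}}\tag{21}$$
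where $D_V$ and $D_S$ are evaluated at $\mu_z$, and
$$b_3=\tfrac{16}3\zeta_3\gamma_0(\beta_0^2-\gamma_0^2),$$
$$b_4=\zeta_3\Big[\tfrac{40}3\beta_0\beta_1\gamma_0+4g(\beta_0^2-\gamma_0^2)\Big]-12\zeta_4\beta_0\gamma_0(\beta_0-\gamma_0)(3\beta_0+2\gamma_0).\tag{22}$$

The bulk couplings are $g_5^2=6/W_V$ and, from (5) with $\varphi=\ln W_S$,
$$m_5^2=-3-\varphi_1+\tfrac14\varphi_1^2+\tfrac12\varphi_2=\Delta(\Delta-4)-2\beta_0(d_1-2\gamma_0)a^2+O(a^3).\tag{23}$$
Here $\Delta=3-2(\gamma_0a+\gamma_1a^2+\dots)$ is the running dimension of $\bar qq$. Inserting $\Delta(\mu_z)$ in the AdS/CFT mass relation is thus correct at one loop, but misses a term at two loops.

*The condensate.* The general solution of (5) with source $m_0$ is
$$v=v_1\,(m_0+2\sigma_0Y),\qquad Y(z)=\int_0^z\frac{dz'}{u_1}.\tag{24}$$
For $n_F$ flavours, the vacuum energy is $\frac{n_F}4\int u_1[\partial_z(v/v_1)]^2dz$ plus IR boundary terms. On shell, its derivative with respect to $m_0$ is $-\frac{n_F}2u_1\partial_z(v/v_1)=-n_F\sigma_0$. Hence $\sigma_0$ is the condensate at $\mu_0$.

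Adding a multiple of $v_1Y$ to $v_1$ changes $W_S$ only by a power correction. It shifts $\sigma_0$ by a term proportional to $m_0$, so the condensate is unaffected in the chiral limit.

Since $m\sigma$ does not run, (24) becomes
$$\boxed{\;v(z)=z\sqrt{W_S(z)}\,\Big[1+\frac{4\pi^2}N\,m\sigma\int_0^z\frac{z'dz'}{W_S(z')}\Big]\;}\tag{25}$$
This is (2), with $C=\sqrt{W_S}/m(\mu_z)$ and $\tilde C=G/C$, where $G=2z^{-2}W_S\int_0^zz'dz'/W_S$. The series for $G$ follows by iterating $G=1+\frac12(\varphi_1G-\dot G)$.

For three colours and three massless flavours, $\beta_0=9/4$, $\beta_1=4$, $\gamma_0=1$ and $\gamma_1=91/24$. The correlator coefficients are [17,18]
$$d_j=(17/3,\ 45.846,\ 465.85,\ 5588.7),\qquad e_j=(1,\ 1.640,\ 6.371,\ 49.08).$$
Then $b_3=26.04$ and $b_4=619.0$, and
$$\begin{aligned}C&=1+2.833\,a+18.91\,a^2+166.3\,a^3+1761\,a^4+\dots,\\ \tilde C&=1-0.833\,a+3.29\,a^2+\dots,\\ 6/g_5^2&=1+a+1.640\,a^2+6.371\,a^3-60.5\,a^4+\dots\end{aligned}\tag{26}$$

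The difficulty raised in [7] has disappeared. In (2), $m(\mu_z)$ tends to zero and $\sigma(\mu_z)$ diverges at the boundary, as in QCD. Yet $v(z)$ is finite and independent of $\mu_0$.

The Gell-Mann–Oakes–Renner relation also survives the running. At leading order in the quark mass, the argument of [3,4] gives $m_\pi^2f_\pi^2\int_0^{z_m}dz/u=1$. By (24),
$$\int_0^{z_m}\frac{dz}u=\frac{Y(z_m)}{m_0\,[m_0+2\sigma_0Y(z_m)]}=\frac{1+O(m_0)}{2m\sigma}.$$
Thus $m_\pi^2f_\pi^2=2m\sigma$, with no radiative correction.

*The lowest order.* The ratio $g_5^2v^2/(mz)^2$ at small $z$ is independent of the normalization of $X$. We find the value $6$, in agreement with [6]. The value is $3$ in [7], which was adopted in [19], and $3/4$ in [4].

The factor of two arises when the boundary term $z^{-3}\tilde S\partial_z\tilde S$ is evaluated with $\tilde S=Qz^2K_1(Qz)$, which gives $Q^2\ln Q^2$. Half of this belongs to the counterterm $\tilde S^2/z^4$ and must be subtracted, a subtlety known from [20]. The further factor of four in [4] comes from using $X\to z\mathcal M/2$ for the background but $X\to z\mathcal M$ for its fluctuation.

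The axial Ward identity confirms (9). At order $m^2$ the phase $\pi$ obeys (7) with weight $W_S$, and its action has no power divergence. It yields $-m_0^2Q^2\frac{N}{2\pi^2m_0^2}\Pi[W_S]=4m_0^2\Pi_S$ for the correlator of $\partial\cdot j_A$, as required.

At lowest order, the estimate $\sigma\simeq(171\ {\rm MeV})^3$ of [4] must therefore be multiplied by $2\sqrt2$. It becomes $(242\ {\rm MeV})^3$.

### 3.3 The large-$N$ behaviour and the pion form factor

In the 't Hooft limit, $\beta_ja^{j+1}$, $\gamma_ja^{j+1}$, $d_ja^j$ and $e_ja^j$ stay finite. The recursion of Section 3.2 expresses each $c_ja^j$ as a polynomial in these quantities, with $N$-independent coefficients. Since $\sigma=O(N)$, the functions $v$, $g_5$ and $m_5$ are $O(N^0)$ at every order.

For an $N$-independent IR continuation, $w$ and $u$ are then $O(N)$ and cancel $N$ from the equations of motion. So $f_\pi^2=O(N)$ and the form factor is $O(N^0)$. This extends the counting of [4] to all orders.

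We now ask what the remaining IR freedom can achieve. In the chiral limit, the pion is described by a function $\Psi$ with $\partial_z(w\partial_z\Psi)=u\Psi$ and $\Psi(0)=1$. One has [4,13]
$$f_\pi^2=-w\partial_z\Psi\big|_{z=0},\qquad F_\pi(Q^2)=\frac1{f_\pi^2}\int dz\,V\big[w(\partial_z\Psi)^2+u\Psi^2\big],\tag{27}$$
where $V$ is the vector propagator. We impose Neumann conditions at a hard wall, or boundedness for a soft wall.

Introduce $y=\int_0^zdz'/w$, and let primes denote $\partial_y$. Then
$$V''=Q^2w^2V,\qquad \Psi''=uw\Psi,\qquad \Psi'(0)=-f_\pi^2.$$
Beyond a hard wall we set $w=0$ and continue $V$ and $\Psi$ as constants. The function $u\ge0$ is arbitrary. On $w$ we assume only that
$$2y\,w^2\le h\equiv\frac{\kappa N}{12\pi^2}\tag{28}$$
for some constant $\kappa$.

A sufficient condition for (28) is $W_V(z)^2\le\kappa W_V(z')$ for all $z'\le z$. Thus $\kappa=1$ covers every $W_V=e^{-\Phi}$ with $\Phi(0)=0$ and $\Phi$ non-decreasing, including the walls of [3,14,16]. The radiative corrections (26) give $2yw^2=\frac N{12\pi^2}(1+a+\dots)$ in the UV, and are accommodated by $\kappa>1$.

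The function $\Psi$ is positive and convex, so it lies above its tangent at the origin. Therefore
$$1-\Psi^2\le\Theta(y)\equiv1-(1-f_\pi^2y)_+^2,\tag{29}$$
where $(\cdot)_+$ is the positive part. The linear profile is the one of the model of [21], where integrals of the following type also appear. Two partial integrations of (27) give
$$F_\pi=1-\frac1{2f_\pi^2}\int V''(1-\Psi^2)\,dy\ \ge\ 1-\frac1{2f_\pi^2}\int V''\Theta\,dy=f_\pi^2\int_0^{1/f_\pi^2}V\,dy.\tag{30}$$

Compare $V$ with $V_\infty=xK_1(x)$, where now $x=Q\sqrt{2hy}$. This function solves $V_\infty''=Q^2hV_\infty/(2y)$. By (28), the Wronskian $V'V_\infty-VV_\infty'$ is non-increasing, and it vanishes at infinity. Hence $V/V_\infty$ is non-decreasing and $V\ge V_\infty$. Integrating $V_\infty$ in (30), we obtain for every $Q^2>0$
$$\boxed{\;F_\pi(Q^2)\ge\frac4{\xi^2}-2K_2(\xi),\qquad\xi^2=\frac{\kappa NQ^2}{6\pi^2f_\pi^2}\;}\tag{31}$$

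For the charge radius, (29) and (30) give
$$\langle r_\pi^2\rangle=\frac3{f_\pi^2}\int w^2(1-\Psi^2)\,dy\le\frac3{f_\pi^2}\int w^2\,\Theta\,dy.\tag{32}$$
We maximize the last integral at a fixed mass $m_\rho$ of the lightest vector meson.

Let $j_0\simeq2.405$ be the first zero of $J_0$. The hard wall with the same $m_\rho$ has $w_0^2=h/(2y)$ for $y<y_0=j_0^2/(2hm_\rho^2)$, and $w_0=0$ beyond. With $b=y/y_0$, its ground state is $\eta=\sqrt b\,J_1(j_0\sqrt b)/J_1(j_0)$ for $b\le1$, and $\eta=1$ for $b\ge1$. Using $\eta$ as a trial function for the weight $w$, the Rayleigh principle gives
$$\int w^2\eta^2\,dy\le\frac1{m_\rho^2}\int\eta'^2\,dy=\int w_0^2\eta^2\,dy.\tag{33}$$

We also need $\eta\le\vartheta\equiv\sqrt{2b-b^2}$ on $0\le b\le1$. These functions satisfy
$$\partial_b^2\eta=-\frac{j_0^2}{4b}\eta,\qquad\partial_b^2\vartheta=-\frac{\vartheta}{b^2(2-b)^2}.$$
The Wronskian $\vartheta\partial_b\eta-\eta\partial_b\vartheta$ vanishes at $b=0$ and $b=1$. Its derivative has the sign of $4/j_0^2-b(2-b)^2$. Since $4/j_0^2<1$, this changes sign once, from positive to negative. The Wronskian is thus non-negative, and $\eta/\vartheta$ increases to its final value $1$.

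Suppose now that
$$B\equiv f_\pi^2y_0=\frac{6\pi^2j_0^2f_\pi^2}{\kappa Nm_\rho^2}\ge1 .$$
Then $\Theta\ge\vartheta^2\ge\eta^2$ for $y\le y_0$, and $\Theta=\eta^2=1$ beyond. By (28) and (33),
$$\int w^2\Theta=\int w^2\eta^2+\int w^2(\Theta-\eta^2)\le\int w_0^2\,\Theta=\frac h2\Big(\frac32+\ln B\Big).$$
We conclude that
$$\boxed{\;\langle r_\pi^2\rangle\le\frac{\kappa N}{8\pi^2f_\pi^2}\Big(\frac32+\ln B\Big)\;}\tag{34}$$

The bound is sharp for $\kappa=1$. Take the ordinary hard wall, and a smooth, positive, convex $\Psi$ that approximates $(1-f_\pi^2y)_+$ and has the required values and slopes at the ends. It is produced by $u=\Psi''/(w\Psi)\ge0$, and equality is approached in (32) and (34).

For $N=3$, $f_\pi=92.4$ MeV, $m_\rho=775$ MeV and $\kappa=1$, we have $B=1.62$ and
$$\langle r_\pi^2\rangle\le(0.586\ {\rm fm})^2,\qquad F_\pi(2.45\ {\rm GeV}^2)\ge0.23 .$$
The measured values are $(0.659\ {\rm fm})^2$ and $0.167\pm0.010$ [22]. The estimate $(0.57\ {\rm fm})^2$ of [4] is thus already close to the maximum. No change of $v(z)$ and no softening of the wall within this class can close the gap. Even $\kappa=1.6$ allows only $(0.648\ {\rm fm})^2$. The bounds hold at leading order in $1/N$ and in the chiral limit, whereas the data include corrections to both.

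## 4 Conclusion

Short-distance matching determines the AdS/QCD dictionary at every order of perturbation theory. The chiral symmetry breaking function is (25), with the five-loop weights (21). It contains the running quark mass and condensate, and respects the large-$N$ counting.

Our statements concern the perturbative part of the vector and scalar two-point functions. We have not matched power corrections or higher correlators, nor derived the running couplings from a dynamical dilaton. Whatever the IR completion, the pion form factor obeys (31) and (34) under the stated conditions. Reproducing the measured radius requires a gauge weight with $\kappa>1.6$, interactions beyond (3), or corrections to the large-$N$ and chiral limits.
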